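# The Poincaré series of an Orlik–Solomon algebra need not satisfy an algebraic differential equation

Claude

*Autonomous unpublished manuscript*

## Abstract

We construct an infinite family of hyperplane arrangements in $\mathbf C^4$, defined over $\mathbf Q$, for which the enveloping algebras of the homotopy Lie algebras have differentially independent Hilbert series. In particular, none of these series satisfies an algebraic differential equation. The corresponding series of the holonomy Lie algebras are all rational. This strengthens Roos's theorem on irrational series of arrangements.

## 0. Introduction

Let $\mathcal A$ be a central complex hyperplane arrangement, and let $OS(\mathcal A)$ be its Orlik–Solomon algebra over a field $k$ of characteristic 0. The Yoneda algebra of $OS(\mathcal A)$ is the enveloping algebra of the homotopy Lie algebra of $\mathcal A$. Its Hilbert series is the Poincaré series

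$$P_{\mathcal A}(x,y)=\sum_{i,j}\dim \operatorname{Ext}^{i,j}_{OS(\mathcal A)}(k,k)\,x^iy^j .$$

The diagonal part $i=j$ is the enveloping algebra of the holonomy Lie algebra.

In answer to Denham and Suciu [De-Su], Roos showed that the homotopy Lie algebra need not be finitely generated. He also gave, with a sketch of proof, an arrangement whose Poincaré series is transcendental [Ro, Theorems 1.1 and 4.1, Corollary 4.2]. That series is a rational expression in Euler's product $\prod(1-z^n)$, so it satisfies an algebraic differential equation [Ra]. The same holds for the series he conjectured for the Mac Lane arrangement. In both cases the irrationality comes from the holonomy Lie algebra. Later work has given decomposition theorems for holonomy Lie algebras [Lö3] and new Koszul Orlik–Solomon algebras [L-L-M], but we know of no irrational example of another kind.

We show that neither feature of Roos's example is general (Theorem 1.2). In rank four the holonomy series can be rational while the Poincaré series satisfies no algebraic differential equation, and infinitely many such series are differentially independent. The examples come from a general construction (Theorem 3.3).

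## 1. An explicit family

We write $V(z)$ for the Hilbert series of a graded vector space $V$. For a positively graded ordinary Lie algebra $\mathfrak g$ we write $\mathfrak g'=[\mathfrak g,\mathfrak g]$, and we use freely the formula $U(\mathfrak g)(z)=\prod_n(1-z^n)^{-\dim\mathfrak g_n}$. Free Lie algebras are denoted by $F(\cdot)$.

Let $\mathcal B$ be a finite set of lines in $\mathbf P^2$. Its holonomy Lie algebra $\mathfrak h(\mathcal B)$ has generators $X_H$ $(H\in\mathcal B)$ and relations

$$[X_H,h_P]=0\quad(P\in H),\qquad\text{where } h_P=\sum_{L\ni P}X_L .$$

Suppose that $\mathcal B$ is a disjoint union of *pieces* $\mathcal B_s$, and that $D\notin\mathcal B$ is a further line. We call $(\mathcal B,D)$ *admissible* if:

1. no point of $D$ lies on two lines of the same piece;
2. a point outside $D$ that lies on lines of two different pieces lies on exactly two lines of $\mathcal B$.

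Let $T$ be the set of points in which $\mathcal B$ meets $D$. We identify $t\in T$ with the set of lines of $\mathcal B$ through $t$, and let $r_t$ be their number. To an admissible pair we attach a Lie algebra and an arrangement.

- The Lie algebra $\mathfrak d$ is the subalgebra of $\prod_s\mathfrak h(\mathcal B_s)$ generated by the $h_t$, $t\in T$.
- The arrangement $\mathcal A(\mathcal B,D)$ in $\mathbf C^3\times\mathbf C$ is defined by

$$u\,(u-\delta)\,\alpha_0\prod_{H\in\mathcal B}\alpha_H . \tag{1.1}$$

Here $u$ is the last coordinate, $\alpha_H$ and $\delta$ are linear forms on $\mathbf C^3$ defining $H$ and $D$, and $\alpha_0$ defines a line in general position.

Now fix $q\ge1$ and put $S=\{\pm1,\dots,\pm q\}$. Use affine coordinates $(\xi,\eta)$, and let $D$ be the line $\eta=(q+1)\xi$. For $\epsilon=\pm$, let $\mathcal B_\epsilon$ consist of the line at infinity and the lines

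$$\xi=a,\qquad \eta=a\quad(a\in S),\qquad \eta=\epsilon\xi .$$

Both $\mathcal B_+$ and $\mathcal B_-$ meet $D$ in the same set $T$ of $4q+2$ distinct points. Let $\mathcal B_0$ be a pencil of rational lines, centred outside $D$, through the $4q+1$ points of $T$ other than the origin.

Finally, regard $D$ as the line at infinity and translate the three pieces by general rational vectors. This does not change their intersections with $D$, and their union $\mathcal B$ becomes admissible. We put $\mathcal A_q=\mathcal A(\mathcal B,D)$, with all linear forms chosen rational. It consists of $12q+8$ hyperplanes in $\mathbf C^4$.

We compute $\mathfrak d$ for this pair. In each piece, denote by $X_a,Y_a,C$ the generators corresponding to the points where $\xi=a$, $\eta=a$ and $\eta=\epsilon\xi$ meet $D$. There is no $C$ in $\mathcal B_0$. The sum of all generators of a piece is central and splits off, so

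$$\mathfrak h(\mathcal B_s)=\mathfrak p_s\times k,\qquad \mathfrak d=\bar{\mathfrak d}\times k .$$

Here $\mathfrak p_0$ is free on the $X_a,Y_a$. The algebra $\mathfrak p_\epsilon$ has generators $X_a,Y_a,C$ and relations

$$[X_a,Y_b]=0\quad(b\ne\epsilon a),\qquad [X_a,Y_{\epsilon a}]=[Y_{\epsilon a},C]=[C,X_a]. \tag{1.2}$$

The subalgebra $\bar{\mathfrak d}\subset\mathfrak p_+\times\mathfrak p_-\times\mathfrak p_0$ is generated by $(X_a,X_a,X_a)$, $(Y_a,Y_a,Y_a)$ and $(C,C,0)$.

The relations (1.2) present $\mathfrak p_\epsilon$ as a semidirect product $F(Y,C)\rtimes F(X)$. Let $J_\epsilon$ be the ideal generated by $C$. It is the kernel of $F(Y,C)\to F(Y)$, and $\mathfrak p_\epsilon/J_\epsilon=\mathfrak f:=F(X)\times F(Y)$. By Lazard elimination [Bo, II.2.9], $J_\epsilon$ is free on the elements $\operatorname{ad}Y_{b_1}\cdots\operatorname{ad}Y_{b_n}(C)$, $n\geq0$. Hence

$$U(J_\epsilon)(z)=\frac{1-2qz}{1-(2q+1)z}. \tag{1.3}$$

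The $\mathfrak f$-module $M_\epsilon=J_\epsilon/J_\epsilon'$ is therefore the free associative algebra $k\langle s_b:b\in S\rangle$, with $1$ corresponding to $C$. The element $Y_b$ acts as left multiplication by $s_b$, and $X_a$ acts as right multiplication by $-s_{\epsilon a}$. Equivalently, $M_\epsilon=U(\mathfrak f)/I_\epsilon$, where $I_\epsilon$ is the left ideal generated by the $X_a+Y_{\epsilon a}$.

Since $\mathfrak p_0$ is free, the kernel $\mathfrak c$ of the surjection $\bar{\mathfrak d}\to\mathfrak p_0$ is the ideal generated by $(C,C,0)$. It lies in $J_+\times J_-$ and projects onto both factors. We claim that

$$\mathfrak c\supset J_+'\times J_-' . \tag{1.4}$$

Let $\mathfrak n$ be the image in $\mathfrak p_+$ of the kernel of $\bar{\mathfrak d}\to\mathfrak p_-$. It is an ideal of $\mathfrak p_+$. It contains every $[X_a,Y_a]$, because this bracket vanishes in $\mathfrak p_-$. By (1.2), $C$ is central modulo $\mathfrak n$, so $\mathfrak n$ contains the part of $J_+$ of degree at least 2.

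Bracketing an element $(n,0,*)\in\bar{\mathfrak d}$ with an element $(j,*,0)\in\mathfrak c$ gives $([n,j],0,0)\in\mathfrak c$. As $J_+$ is one-dimensional in degree 1, such brackets span a space containing $J_+'$. The same argument applies to $J_-$, and (1.4) follows.

Thus $(J_+\times J_-)/\mathfrak c$ is the quotient of $M_+\oplus M_-$ by the submodule generated by $(1,1)$. This quotient is

$$U(\mathfrak f)/(I_++I_-)=k\langle s_b\rangle/(s_a-s_{-a}:a\in S),$$

a free associative algebra on $q$ letters, with its unit in degree 1. So $\mathfrak c$ has codimension $q^{n-1}$ in degree $n$. Together with (1.3) this proves:

**PROPOSITION 1.1.** *Put $\Psi_q(z)=\prod_{n\ge1}(1-z^n)^{-q^{n-1}}$. For the pair $(\mathcal B,D)$ above,*

$$\frac1{U(\mathfrak d)(z)}=(1-z)(1-4qz)\left(\frac{1-(2q+1)z}{1-2qz}\right)^2\Psi_q(z).$$

A family of power series in $x$ is *differentially independent* if its members and all their derivatives are algebraically independent over $\mathbf C(x)$. Our main result is the following.

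**THEOREM 1.2.** *Let $q\geq1$ and $z=xy$.*

*a) The enveloping algebra of the holonomy Lie algebra of $\mathcal A_q$ has the rational Hilbert series*

$$\frac{(1-z)^{8q-4}}{(1-2z)^{4q+1}(1-2qz)^2(1-(2q+1)z)^2(1-4qz)} .$$

*b) There is an explicit $\Phi_q\in\mathbf Q(x,y)$ such that*

$$\frac1{P_{\mathcal A_q}(x,y)}=\Phi_q(x,y)-(1+x)\,y^2\,\frac{(1-z)^3(1-4qz)(1-(2q+1)z)^2}{(1-2qz)^2}\,\Psi_q(z).$$

*c) For $q\ge2$, the series $P_{\mathcal A_q}(x,1)$ satisfies no algebraic differential equation over $\mathbf C(x)$. The series $P_{\mathcal A_q}(x,1)$ with $q=2,4,8,\dots$ are differentially independent.*

Parts a) and b) are proved in section 3, and part c) in section 4.

## 2. The Koszul complex in rank four

Let $R$ be a quotient of an exterior algebra on $e_1,\dots,e_n$ by a homogeneous ideal generated in degrees $\ge2$. Let $R^!$ be its quadratic dual, with dual generators $X_i$. It is the enveloping algebra of the holonomy Lie algebra of $R$.

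For a finite graded $R$-module $M$, consider the Koszul complex

$$\mathbf K(M)=R^!\otimes M^*,\qquad d(u\otimes\gamma)=\sum_i uX_i\otimes\gamma(e_i\,\cdot\,).$$

The space $(M^j)^*$ has homological and internal degree $j$. Let $H_j$ be the homology of $\mathbf K(R)$. This complex begins with the presentation of $R^!$, so $H_0=k$ and $H_1=0$.

The next formula is of the Golod type used by Löfwall [Lö1], [Lö2]. We include a proof.

**PROPOSITION 2.1.** *If $R^4=0$, then the Poincaré series of $R$ satisfies, with $z=xy$,*

$$\frac1{P_R(x,y)}=\frac{R(-z)}{x^2}+\frac{1+x}{x^2}\cdot\frac{x-1-H_2(z)}{R^!(z)} . \tag{2.1}$$

PROOF. Let $\bigwedge W\to R$ be a minimal Sullivan model, chosen compatibly with the internal grading. It is finite-dimensional in each internal degree. We use two standard facts.

- The subalgebra $\bigwedge W^1$ is the Chevalley–Eilenberg cochain algebra of the holonomy Lie algebra [Ko], [Pa-Yu].
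- For a minimal algebra $\bigwedge W$, the space $\operatorname{Tor}^{\bigwedge W}(k,k)$ is the free graded-commutative algebra on $W$ with cohomological degrees lowered by one [F-H-T].

Count a class in Tor of cohomological degree $i$ and internal degree $j$ as $x^{j-i}y^j$. Put $\mathcal F=\bigwedge W\otimes_{\bigwedge W^1}k=\bigwedge W^{\ge2}$. The two facts give

$$P_R=R^!(z)\,P_{\mathcal F}.$$

Resolve $k$ by the Chevalley–Eilenberg complex $\bigwedge W^1\otimes(R^!)^*$. Since $\bigwedge W$ is semifree over $\bigwedge W^1$, the complex $\mathcal F$ is quasi-isomorphic to $R\otimes(R^!)^*$, which is the graded dual of $\mathbf K(R)$. So the reduced cohomology of $\mathcal F$ is $H_2^*\oplus H_3^*$.

Divide $\mathcal F$ by $\mathcal F^{\ge4}$ and by a complement to the cocycles in degree 3. This is a quasi-isomorphism onto $k\oplus H_2^*\oplus H_3^*$, with zero differential and zero products in positive degrees. Its Tor is a tensor algebra, and therefore

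$$P_R(x,y)=\frac{R^!(z)}{1-x^{-1}H_2(z)-x^{-2}H_3(z)} .$$

The Euler characteristic of $\mathbf K(R)$ gives $1+H_2(z)-H_3(z)=R^!(z)R(-z)$. Eliminating $H_3(z)$ yields (2.1). ∎

*Remark 2.2.* If $R^3=0$, then $H_2(z)=R^!(z)R(-z)-1$, and (2.1) becomes Löfwall's formula [Ro, (2.10)]. So in rank at most three the Poincaré series is rational whenever the holonomy series is. The rank in Theorem 1.2 is thus the smallest in which a) and c) can hold together.

## 3. The arrangement of an admissible pair

Let $(\mathcal B,D)$ be any admissible pair. Put $\mathfrak h=\mathfrak h(\mathcal B)$, $U=U(\mathfrak h)$ and $V=\mathfrak h_1$.

For $t\in T$, let $\mathfrak h_t$ be the holonomy Lie algebra of the lines through $t$. It is the product of its central line $kh_t$ and the free Lie algebra on any $r_t-1$ of its generators. The natural map $\mathfrak h_t\to\mathfrak h$ has a retraction, which kills all other generators.

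We shall use the following consequence of admissibility several times:

$(*)$ *If $L\in\mathcal B_s$, $L\notin t$ and $H\in t\setminus\mathcal B_s$, then $H\cap L$ is a double point outside $D$. In particular $[X_H,X_L]=0$.*

The first lemma uses the decomposition argument of [Pa-Su] and [Lö3].

**LEMMA 3.1.** *There is an exact sequence*

$$0\to\bigoplus_{t\in T}\mathfrak h_t'\to\mathfrak h\to\prod_s\mathfrak h(\mathcal B_s)\to0 ,$$

*and the subalgebra of $\mathfrak h$ generated by the $h_t$ maps isomorphically onto $\mathfrak d$. In particular,*

$$U(z)=\prod_sU(\mathfrak h(\mathcal B_s))(z)\cdot\prod_{t\in T}\frac{(1-z)^{r_t-1}}{1-(r_t-1)z}. \tag{3.1}$$

PROOF. Let $L\in\mathcal B_s$ and $L\notin t$. At most one line of $t$ belongs to $\mathcal B_s$, so $\mathfrak h_t'$ lies in the subalgebra generated by the $X_H$ with $H\in t\setminus\mathcal B_s$. By $(*)$ it commutes with $X_L$. Hence $\mathfrak h_t'$ is an ideal.

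The retractions show that the sum of these ideals is direct. Modulo this sum, generators from different pieces commute, and the remaining relations are those of the $\mathfrak h(\mathcal B_s)$. This gives the exact sequence.

Each retraction $\mathfrak h\to\mathfrak h_t$ sends the subalgebra generated by all the $h_{t'}$ into $kh_t$. So this subalgebra meets $\bigoplus\mathfrak h_t'$ in zero. ∎

From now on we regard $\mathfrak d$ as a subalgebra of $\mathfrak h$.

Set $\alpha_0=1$ in (1.1), and let $R$ be the Orlik–Solomon algebra of the resulting affine arrangement in $\mathbf C^3$. Then $R^4=0$. The algebra $OS(\mathcal A(\mathcal B,D))$ is the tensor product of $R$ and an exterior algebra in one variable [Or-Te], so

$$P_{\mathcal A(\mathcal B,D)}=P_R/(1-xy). \tag{3.2}$$

Let $B$ be the Orlik–Solomon algebra of $\mathcal B$ in the affine plane $\alpha_0=1$, and write $B(z)=1+nz+bz^2$. No two lines are parallel in this plane. Hence $B^!=U$, and $(B^2)^*\subset\bigwedge^2V$ is spanned by the $X_H\wedge h_P$ with $P\in H$.

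Let $c$ and $c+v$ be the generators of $R$ corresponding to $u=0$ and $u=\delta$. A set of planes containing at most one of these two gives only relations that already hold in $B$. A set containing both is dependent, or has empty intersection, exactly when this holds for the corresponding lines together with $D$. The Orlik–Solomon derivation satisfies $\partial c=1$ and $\partial v=0$. It follows that

$$R=\big(B\otimes{\textstyle\bigwedge}(c,v)\big)/vK , \tag{3.3}$$

where $K$ is the kernel of the map from $B\otimes\bigwedge(c)$ onto the Orlik–Solomon algebra of $\mathcal B\cup\{D\}$ that sends $c$ to $e_D$.

The ideal $K$ lies in degrees 2 and 3:

$$K^2=\Big\{\beta-c\,\partial\beta:\ \beta\in\bigoplus_tB_t^2\Big\},\qquad K^3=cB^2 .$$

Here $B_t^2\subset B^2$ is spanned by the products $e_He_L$ with $H,L\in t$. The map $\partial$ identifies $B_t^2$ with the space of forms $\sum_{H\in t}a_He_H$ such that $\sum a_H=0$. Put $\kappa=\sum_t(r_t-1)=\dim K^2$. Then

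$$R(z)=(1+z)^2B(z)-\kappa z^3-bz^4,\qquad R^!=U[\lambda,\nu], \tag{3.4}$$

where $\lambda$ and $\nu$ are central variables dual to $c$ and $v$.

By the Künneth formula, the Koszul complex of $B\otimes\bigwedge(c,v)$ has the same homology as that of $B$. This homology vanishes in degree 3 and has series $U(z)B(-z)-1$ in degree 2. The complex $\mathbf K(vK)$ lies in degrees 3 and 4. So the long exact sequence of (3.3) gives

$$H_2(z)=U(z)B(-z)-1+\frac{z^2}{1-z}\,N(z). \tag{3.5}$$

Here $N$ is the cokernel of the Koszul differential

$$U[\lambda]\otimes(K^3)^*\to U[\lambda]\otimes(K^2)^*,$$

graded so that its generators have degree 1. The factor $1/(1-z)$ comes from $\nu$, which does not occur in the differential.

We now find a presentation of $N$. Identify $(K^3)^*$ with $(B^2)^*$. Pairing with $\partial\beta$ identifies $(K^2)^*$ with $V/\sum_tkh_t$. Let $m:V\to N$ be the resulting map, and put

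$$m_H=m(X_H),\qquad \rho(a\wedge a')=a\,m(a')-a'\,m(a)\quad(a,a'\in V).$$

The multiplication on $K^2$ is given by

$$e_H(\beta-c\,\partial\beta)=c\,e_H\,\partial\beta,\qquad c\,(\beta-c\,\partial\beta)=c\beta .$$

For $\beta\in\bigoplus_t B_t^2$, the pairing $\langle X_H\wedge h_P,\beta\rangle$ is zero if $P\notin D$, and equals $-\langle X_H,\partial\beta\rangle$ if $P\in D$. Therefore $N$ is the $U[\lambda]$-module generated by the $m_H$, subject to

$$m(h_t)=0,\qquad (h_t+\lambda)m_H=0\quad(H\in t),\qquad \rho(X_H\wedge h_P)=0\quad(P\in H,\ P\notin D). \tag{3.6}$$

Given the first relation, the second says that $\rho(X_H\wedge h_t)=\lambda m_H$.

**LEMMA 3.2.** *We have*

$$N(z)=\frac{U(z)}{U(\mathfrak d)(z)}-1+\Lambda(z),\qquad\text{where}\quad\Lambda(z)=\sum_{t\in T}\frac{(r_t-1)z^2}{(1-z)(1-(r_t-1)z)} .$$

PROOF. We compute $N/\lambda N$ and $\lambda N$ separately.

The augmentation ideal $U^+$ is generated by the $X_H$, with relations given by $(B^2)^*$. Comparing with (3.6) gives $N/\lambda N=U^+/\sum_tUh_t$. By Poincaré–Birkhoff–Witt, $U$ is free over $U(\mathfrak d)$. So this module has series $U(z)/U(\mathfrak d)(z)-1$.

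Next we show that

$$\lambda X_Lm_H=0\qquad\text{if } H\in t \text{ and } L\notin t. \tag{3.7}$$

Let $L\in\mathcal B_s$. Because $m(h_t)=0$, it suffices to treat the case $H\notin\mathcal B_s$. Let $Z$ be the sum of the generators belonging to the set of lines $\mathcal B_s\cup t$. Let $\Gamma$ be the span of all $X_{H'}\wedge h_P$ with $P\in H'$ and $P\notin D$. By admissibility and $(*)$,

$$X_L\wedge X_H\in\Gamma,\qquad X_L\wedge Z\in\Gamma,\qquad X_H\wedge Z\in X_H\wedge h_t+\Gamma .$$

Hence $X_L$, $X_H$ and $Z$ commute pairwise. For pairwise commuting elements, the definition of $\rho$ gives

$$X_L\,\rho(X_H\wedge Z)+X_H\,\rho(Z\wedge X_L)+Z\,\rho(X_L\wedge X_H)=0 .$$

Since $\rho(\Gamma)=0$, the last two terms vanish. The first is $\lambda X_Lm_H$. This proves (3.7).

Let $N_t\subset N$ be the $U(\mathfrak h_t)[\lambda]$-submodule generated by the $m_H$, $H\in t$. The central element $h_t+\lambda$ annihilates $N_t$. So for any $s$, the module $N_t$ is already generated by these $m_H$ under $\lambda$ and the $X_{H'}$ with $H'\in t\setminus\mathcal B_s$. By $(*)$ and (3.7), every $X_L$ with $L\notin t$ annihilates $\lambda N_t$. Consequently

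$$\lambda N=\sum_t\lambda N_t .$$

To determine this sum, put $\widetilde N_t=U(\mathfrak h_t)\otimes\big((\mathfrak h_t)_1/kh_t\big)$. Let $U$ act on it through the retraction, and let $\lambda$ act as $-h_t$. Send $m_H$ to $1\otimes X_H$ if $H\in t$, and to zero otherwise. This respects (3.6), because a point outside $D$ lies on at most one line of $t$.

We obtain a map $N\to\bigoplus_t\widetilde N_t$. It is a left inverse of the evident surjection $\bigoplus_t\widetilde N_t\to\sum_tN_t$. Thus $\lambda N\cong\bigoplus_t\lambda\widetilde N_t$. As $U(\mathfrak h_t)$ is a domain, $\lambda$ is injective on $\widetilde N_t$. Hence $\lambda N$ has series $\Lambda(z)$. ∎

Substituting (3.4), (3.5) and Lemma 3.2 into (2.1), and using (3.2), we arrive at the general formula.

**THEOREM 3.3.** *For every admissible pair $(\mathcal B,D)$, with $z=xy$,*

$$\begin{aligned}\frac1{P_{\mathcal A(\mathcal B,D)}(x,y)}={}&(1-z)^3\left(\frac{1+1/x}{U(z)}-\frac{B(-z)}x\right)+y^2(1-z)(\kappa z-bz^2)\\&-(1+x)\,y^2(1-z)^2\left(\frac{\Lambda(z)-1}{U(z)}+\frac1{U(\mathfrak d)(z)}\right).\end{aligned}$$

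*The holonomy series of $\mathcal A(\mathcal B,D)$ is $U(z)/(1-z)^3$, where $U(z)$ is given by (3.1).*

PROOF OF THEOREM 1.2 a) AND b). In the example, $4q+1$ points of $T$ have $r_t=3$ and one has $r_t=2$. By section 1,

$$U(\mathfrak h(\mathcal B_\pm))(z)=\frac1{(1-z)(1-2qz)(1-(2q+1)z)},\qquad U(\mathfrak h(\mathcal B_0))(z)=\frac1{(1-z)(1-4qz)} .$$

Formula (3.1) now gives a). Part b) follows from Theorem 3.3 and Proposition 1.1. The function $\Phi_q$ is the sum of the terms of Theorem 3.3 that do not involve $\mathfrak d$, with $n=12q+5$, $b=56q^2+52q+9$ and $\kappa=8q+3$. ∎

## 4. Differential independence

By Theorem 1.2 b), the series $P_{\mathcal A_q}(x,1)$ and $\Psi_q(x)$ generate the same field over $\mathbf C(x)$. Part c) is therefore a consequence of the next theorem. Its proof linearizes a hypothetical equation $\ell$-adically. This is a classical device in the arithmetic of differential equations, cf. [Si-Sp].

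**THEOREM 4.1.** *Let $\ell$ be a prime, and let $Q$ be a finite set of positive integers whose $\ell$-adic valuations are positive and distinct. Then the series $\Psi_q$, $q\in Q$, are differentially independent.*

PROOF. Put $\theta=z\,d/dz$ and

$$g_q=\frac{\theta\Psi_q}{\Psi_q}=\sum_{d\ge1}d\,q^{d-1}\frac{z^d}{1-z^d}\in\mathbf Z[[z]] .$$

The $g_q$ lie in the differential field generated by the $\Psi_q$, and $\theta\Psi_q=g_q\Psi_q$. So the two families have the same differential transcendence degree, and it suffices to treat the $g_q$.

Suppose that a nonzero polynomial $G$ in variables $Y_{q,j}$, with coefficients in $\mathbf C[z]$, vanishes at $Y_{q,j}=\theta^jg_q$. We abbreviate this to $G(g)=0$. The series have rational coefficients, so we may take the coefficients of $G$ in $\mathbf Z[z]$. Choose $G$ of least total degree in the $Y_{q,j}$.

Among the indices occurring in $G$, let $q$ be the one of least valuation. Let $m$ be the largest $j$ such that $Y_{q,j}$ occurs, and put $G_j=\partial G/\partial Y_{q,j}$. By minimality, $G_m(g)\ne0$. Let $\ell^e$ be the exact power of $\ell$ dividing $G_m(g)$, and let

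$$\sigma\in\mathbf F_\ell[[z]]\setminus\{0\}$$

be the reduction of $\ell^{-e}G_m(g)$. Put $E=e+v_\ell(m!)+1$.

Take any prime $p>E$ with $p\ne\ell$, and consider the ring

$$\mathcal O=\mathbf Z[z]\big[(1-z^d)^{-1}:p\nmid d\big]\subset\mathbf Z[[z]] .$$

It is stable under $\theta$, and $\mathcal O\cap\ell^i\mathbf Z[[z]]=\ell^i\mathcal O$ for all $i$. Put

$$\varepsilon=pq^{p-1},\qquad w=v_\ell(\varepsilon)\ge E,\qquad h=\frac{z^p}{1-z^p}.$$

The terms of $g_q$ with $d\ge2p$ are divisible by $\ell^{w+E}$. For any other index $q'$ occurring in $G$, the same holds for the terms of $g_{q'}$ with $d\ge p$. So there are $a_q,a_{q'}\in\mathcal O$ with

$$g_q\equiv a_q+\varepsilon h,\qquad g_{q'}\equiv a_{q'}\pmod{\ell^{w+E}} .$$

Since $\varepsilon^2\equiv0$, Taylor's formula gives

$$G(a)+\varepsilon\sum_{j\le m}G_j(a)\,\theta^jh\equiv0\pmod{\ell^{w+E}} . \tag{4.1}$$

By induction on $j$, we have $\theta^jh=p^jc_j(z^p)/(1-z^p)^{j+1}$, where $c_j$ is an integer polynomial with $c_j(1)=j!$. Multiplying (4.1) by $(1-z^p)^{m+1}$ therefore gives a congruence in $\mathcal O$.

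Let $\zeta$ be a primitive $p$-th root of unity. For $p\nmid d$, the element $1-\zeta^d$ is a unit in $\mathbf Z_\ell[\zeta]$, so we may evaluate this congruence at $z=\zeta$. Only the term $j=m$ survives:

$$\varepsilon\,p^m\,m!\;G_m(a)(\zeta)\equiv0\pmod{\ell^{w+E}} .$$

Hence $\ell^{e+1}$ divides $G_m(a)(\zeta)$.

On the other hand, $G_m(a)\equiv G_m(g)\pmod{\ell^{e+1}}$, because $w\ge e+1$. So $\ell^{-e}G_m(a)$ lies in $\mathcal O$ and reduces to $\sigma$. It follows that $\sigma$ is a rational function, and that it vanishes at an element of order $p$ in $\overline{\mathbf F}_\ell^{\,*}$.

This holds for all large primes $p$, while $\sigma$ is nonzero and does not depend on $p$. A nonzero rational function has only finitely many zeros, so we have a contradiction. ∎

Every $q\ge2$ has a prime factor, and the numbers $2,4,8,\dots$ have distinct positive $2$-adic valuations. This proves Theorem 1.2 c).

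*Remark 4.2.* For $q=1$, the series $\Psi_1$ is the inverse of Euler's product. So $\mathcal A_1$ has a transcendental series of the same kind as Roos's example, although its holonomy series is rational.

*Remark 4.3.* Both of Roos's phenomena can be combined with Theorem 1.2 c). Add to $\mathcal B$ a fourth piece in general position, projectively equivalent to the six-line arrangement of [Ro, Theorem 1.1]. Then $U(z)$ and $U(\mathfrak d)(z)$ are both multiplied by $(1-2z)^{-3}$, so the holonomy series stays rational and c) remains true.

Killing all other generators retracts the Orlik–Solomon algebra onto that of the six affine lines. The Ext-algebra of the latter is not finitely generated, by Theorem 2.1 a) of [Ro] and the computation of $\operatorname{Tor}_3$ that follows it there. Hence the homotopy Lie algebra of the enlarged arrangement is not finitely generated either.

## 5. Final remarks

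The products $\Psi_q$ have an older origin. After Anick's counterexample to the rationality of Poincaré series [An], Löfwall and Roos [Lö-Ro] obtained infinite products by letting two free Lie algebras act on an associative algebra by left and right multiplication. The quotient $(J_+\times J_-)/\mathfrak c$ of section 1 is a module of exactly this kind. The algebra (3.3) is a trivial extension, as in the first example of [Ro]. The new step is Lemma 3.2, which transfers the series of the subalgebra $\mathfrak d$ into the Poincaré series of an arrangement.

Anick and Gulliksen [An-Gu] showed that the Hilbert series of every finitely presented graded algebra is rationally related to the Poincaré series of a local ring. We do not know whether Orlik–Solomon algebras are universal in this sense. Theorem 1.2 does show that their Poincaré series generate a differential field of infinite differential transcendence degree. Whether a differentially transcendental series can occur in rank three remains open, and our construction does not address Roos's conjectural formula for the Mac Lane arrangement.

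## References

[An] Anick, D., A counterexample to a conjecture of Serre, Ann. of Math. 115 (1982), 1–33.

[An-Gu] Anick, D.; Gulliksen, T., Rational dependence among Hilbert and Poincaré series, J. Pure Appl. Algebra 38 (1985), 135–157.

[Bo] Bourbaki, N., Groupes et algèbres de Lie, Chapitres 2 et 3, Hermann, 1972.

[De-Su] Denham, G.; Suciu, A., On the homotopy Lie algebra of an arrangement, Michigan Math. J. 54 (2006), 319–340.

[F-H-T] Félix, Y.; Halperin, S.; Thomas, J.-C., Rational Homotopy Theory, Springer, 2001.

[Ko] Kohno, T., On the holonomy Lie algebra and the nilpotent completion of the fundamental group of the complement of hypersurfaces, Nagoya Math. J. 92 (1983), 21–37.

[L-L-M] Le, T.; Lowen, C.; McCullough, J., Koszul Orlik–Solomon algebras from non-supersolvable arrangements, arXiv:2609.03836.

[Lö1] Löfwall, C., On the subalgebra generated by the one-dimensional elements in the Yoneda Ext-algebra, Lecture Notes in Math. 1183, Springer, 1986, 291–338.

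[Lö2] Löfwall, C., Hilbert series, Poincaré series and homotopy Lie algebras of graded algebras – a seminar, arXiv:2103.07735.

[Lö3] Löfwall, C., Decomposition theorems for a generalization of the holonomy Lie algebra of an arrangement, arXiv:1412.3068.

[Lö-Ro] Löfwall, C.; Roos, J.-E., Cohomologie des algèbres de Lie graduées et séries de Poincaré–Betti non rationnelles, C. R. Acad. Sci. Paris 290 (1980), A733–A736.

[Or-Te] Orlik, P.; Terao, H., Arrangements of Hyperplanes, Springer, 1992.

[Pa-Su] Papadima, S.; Suciu, A., When does the associated graded Lie algebra of an arrangement group decompose?, Comment. Math. Helv. 81 (2006), 859–875.

[Pa-Yu] Papadima, S.; Yuzvinsky, S., On rational $K[\pi,1]$ spaces and Koszul algebras, J. Pure Appl. Algebra 144 (1999), 157–167.

[Ra] Ramanujan, S., On certain arithmetical functions, Trans. Cambridge Philos. Soc. 22 (1916), 159–184.

[Ro] Roos, J.-E., The homotopy Lie algebra of a complex hyperplane arrangement is not necessarily finitely presented, Experiment. Math. 17 (2008), 129–143. Numbering refers to arXiv:math/0610126.

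[Si-Sp] Sibuya, Y.; Sperber, S., Arithmetic properties of power series solutions of algebraic differential equations, Ann. of Math. 113 (1981), 111–157.
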